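\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{cooltheorem}{Theorem}
\renewcommand{\thecooltheorem}{\Alph{cooltheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{recollection}[lemma]{Recollection}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{example}[lemma]{Example}
\newtheorem*{questions*}{Questions}
\newtheorem*{definition*}{Definition}

\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\obv}{\mathbin{\overset{\scriptscriptstyle\mathrm{BV}}{\otimes}}}
\newcommand{\Op}{\mathrm{Op}}
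\newcommand{\Span}{\mathrm{Span}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\uAlg}{\underline{\mathrm{Alg}}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\uMon}{\underline{\mathrm{Mon}}}
\newcommand{\uCMon}{\underline{\mathrm{CMon}}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}
\title{On tensor products of cofibrant equivariant operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Blumberg and Hill's conjecture in its original point-set form: for a finite group $G$, the strict Boardman-Vogt tensor product of cofibrant $\cN_\infty$-operads is an $\cN_\infty$-operad for the join of their indexing systems. Stewart had proved the $\infty$-categorical analogue.

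We obtain this from two theorems which make no commutativity assumption. The first expresses the strict tensor product of any two cofibrant $G$-operads in terms of the $\infty$-categorical one. The second computes the structure spaces of a tensor product of unital $G$-operads by a recursion over pairs of partitions. Together they also give equivariant Dunn additivity,
\[ \EE_V \obv \EE_W \simeq \EE_{V\oplus W}, \]
for all orthogonal $G$-representations. Finally, we weaken the unitality hypothesis in Stewart's join formula to closure under diagonals, which is optimal when the factors agree.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
Fix a finite group $G$. Two constructions encode a pair of interchanging equivariant algebraic structures: the strict Boardman-Vogt tensor product $\otimes$ of operads in $G$-spaces, and the tensor product $\obv$ of $G$-$\infty$-operads \cite{EBV}. Blumberg and Hill made the following prediction about the first \cite[Conj.~6.27]{BH}.

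\begin{conjecture*}[Blumberg-Hill]
If $O$ and $P$ are suitably cofibrant $\cN_\infty$-operads with indexing systems $I$ and $J$, then $O\otimes P$ is an $\cN_\infty$-operad with indexing system $I\vee J$.
\end{conjecture*}

The main theorem of Stewart's article \cite{Tensor} is the analogue for the second: $\cN_{I\infty}\obv\cN_{J\infty}\simeq\cN_{I\vee J\infty}$ whenever $I$ and $J$ are almost-unital weak indexing systems. It leaves three questions.

\begin{questions*}\leavevmode
\begin{enumerate}[label=(\Roman*)]
\item Does the strict tensor product of cofibrant operads present $\obv$?
\item What are the structure spaces of a tensor product whose factors are not $\cN_\infty$-operads?
\item How much unitality does the join formula need?
\end{enumerate}
\end{questions*}

We answer (I) completely, (II) for unital operads, and (III) for tensor squares. The conjecture and equivariant Dunn additivity both follow from the first two answers.

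\subsection*{Background and motivation}
A \emph{strict $G$-operad} is a one-colored symmetric operad $O$ in $G$-spaces, which we index on finite sets. If $H\subset G$ and $S$ is a finite $H$-set, then $H$ acts on $O(S)$ through both $G$ and $S$. The fixed points $O(S)^H$ of the diagonal action form the \emph{$S$-ary structure space}. A map is an \emph{equivalence} if it is a weak equivalence on all structure spaces.

Call $S$ \emph{admissible} for $O$ if $O(S)^H\ne\emptyset$. The admissible sets form a \emph{weak indexing system}: they include the one-point sets, and they are closed under restriction, conjugation, and self-indexed coproducts. We call $O$ a \emph{weak $\cN_\infty$-operad} if its nonempty structure spaces are contractible. Blumberg and Hill's $\cN_\infty$-operads are the $\Sigma$-free ones for which all sets with trivial action are admissible.

\begin{definition*}
The \emph{constants} of $O$ are the points of $O(\emptyset)$. We say $O$ is \emph{unital} if each $O(\emptyset)^H$ is contractible, and \emph{strictly unital} if $O(\emptyset)$ is a point. We say $O$ is \emph{cofibrant} if it is a retract of an operad built by freely attaching cells $(G\times\Sigma_n)/\Gamma\times D^k$ with $\Gamma\cap\Sigma_n=1$. The cells may be attached either in the category of all strict $G$-operads or in that of strictly unital ones.
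\end{definition*}

The first option is cofibrancy in the graph model structure \cite{GW,BP}. Some such hypothesis is needed in the conjecture. For instance, the Barratt-Eccles operad contains the associative operad, so its tensor square receives a map from the commutative operad and is not $\Sigma$-free. The difficulty is that $\otimes$ is not a Quillen bifunctor, so the model structure does not tell us what homotopical universal property $O\otimes P$ has.

\subsection*{Summary of main results}
Write $NO$ for the $G$-$\infty$-operad presented by $O$. There is a natural map $\kappa\colon NO\obv NP\to N(O\otimes P)$.

\begin{cooltheorem}\label{A}
Let $O$ and $P$ be cofibrant strict $G$-operads. If one of them is unital or has no constants, then $\kappa$ is an equivalence. If both have constants, then $\kappa$ induces an equivalence
\[ NO\obv NP\obv\EE_0\simeq N(O\otimes P). \]
\end{cooltheorem}

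These cases cover all cofibrant pairs, and the factor $\EE_0$ cannot be dropped (Example~\ref{constants}).

A \emph{pairing} $(O,P)\to R$ is a pair of interchanging operad maps. Given a pairing, Construction~\ref{dec} defines a space $\Dec_R^H(S)$ by a bar construction. Its points are nontrivial ways of building an $S$-ary operation from an operation of $O$, an operation of $P$, and operations of $R$ of arity less than $|S|$.

\begin{cooltheorem}\label{B}
For a pairing $(O,P)\to R$ of strictly unital $G$-operads, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item The induced map $NO\obv NP\to NR$ is an equivalence.
\item For some (equivalently, all) cofibrant replacements $O'\to O$ and $P'\to P$, the map $O'\otimes P'\to R$ is an equivalence.
\item For all $H\subset G$ and all finite $H$-sets $S$ with $|S|\ge2$, the maps
\[ O(*)^H\times P(*)^H\to R(*)^H \qquad\text{and}\qquad \Dec_R^H(S)\to R(S)^H \]
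are weak equivalences.
\end{enumerate}
\end{cooltheorem}

Condition (c) computes the tensor product one arity at a time. For weak $\cN_\infty$-operads, the bar construction reduces to the nerve of a poset with a least element, and we obtain the conjecture.

\begin{cooltheorem}\label{C}
Let $O$ and $P$ be cofibrant unital weak $\cN_\infty$-operads with weak indexing systems $I$ and $J$. Then the strict tensor product $O\otimes P$ is a $\Sigma$-free weak $\cN_\infty$-operad with weak indexing system $I\vee J$. In particular, Blumberg and Hill's conjecture holds.
\end{cooltheorem}

Let $D_V$ be the little disks operad of $V$, and let $\EE_V=ND_V$. For these operads, condition (c) becomes a statement about covers of configuration spaces.

\begin{cooltheorem}\label{D}
For all orthogonal $G$-representations $V,W$ of finite or countable dimension,
\[ \EE_V\obv\EE_W\simeq\EE_{V\oplus W}. \]
Hence $\Alg_{\EE_V}\uAlg^\otimes_{\EE_W}(\cC)\simeq\Alg_{\EE_{V\oplus W}}(\cC)$ for every $G$-symmetric monoidal $\infty$-category $\cC$. Moreover, the strict tensor product of any cofibrant replacements of $D_V$ and $D_W$ is equivalent to $D_{V\oplus W}$.
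\end{cooltheorem}

We turn to (III). A weak indexing system $I$ is \emph{almost-unital} if it contains the empty $H$-set whenever it contains an $H$-set other than a point. We say $I$ is \emph{closed under diagonals} if it contains the empty $H$-set whenever it contains an $H$-set with at least two fixed points. This is a strictly weaker condition.

\begin{cooltheorem}\label{E}
If $I$ and $J$ are closed under diagonals, then $\cN_{I\infty}\obv\cN_{J\infty}\simeq\cN_{I\vee J\infty}$. Conversely, if $\cN_{I\infty}\obv\cN_{I\infty}$ is a weak $\cN_\infty$-operad, then $I$ is closed under diagonals.
\end{cooltheorem}

This corrects the necessity assertion of \cite[Cor.~D]{Tensor}; see Example~\ref{counter}. We do not classify the pairs $I\neq J$ which satisfy the join formula without both being closed under diagonals. Unlike \cite{Tensor}, we treat only finite groups, not general atomic orbital $\infty$-categories.

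\subsection*{Relationship to the literature}
For the trivial group, additivity is due to Dunn \cite{Dunn} and Brinkmeier for little cubes (see \cite{BM}), to Fiedorowicz and Vogt \cite{FV} for cofibrant models, and to Lurie \cite[Thm.~5.1.2.2]{HA} for $\infty$-operads. We know of no earlier proof of Theorem~\ref{A}, even for the trivial group.

The closest results to Theorem~\ref{C} are \cite[Thm.~F]{Tensor} and Rubin's combinatorial analogue for discrete operads \cite{Rubin}. Both authors note that their tensor products had not been compared with the point-set one. Stewart later bounded the connectivity of $\obv$ \cite{EHA}, extending work of Schlank and Yanovski \cite{SY}.

Theorem~\ref{D} was known for trivial representations \cite{EBV} and in certain infinite-dimensional cases \cite[\S3.4]{Tensor}. Its $\infty$-categorical statement is announced as forthcoming work in \cite{Tensor,EHA}; we have not seen that proof. Szczesny \cite{Sz} proved strict additivity for the operads $D_V$ themselves. These are not cofibrant, and his theorem does not determine $\obv$.

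Our description of tensor products of free operads is a unital relative of the rectangle subdivisions of Bremner and Dotsenko \cite{BD}. In \S\ref{sec:dunn}, the use of the Seifert-van Kampen theorem follows Lurie, and the passage to a discrete poset is in the spirit of Galatius and Randal-Williams \cite{GRW}. The first half of Theorem~\ref{E} is Stewart's semiadditivity argument, carried out under the original hypothesis of Cnossen, Lenz, and Linskens \cite{CLL}.

\subsection*{Notation and conventions}
Spaces are compactly generated, and ``contractible'' means weakly contractible. Roman letters denote strict operads, and calligraphic letters denote objects of the $\infty$-category $\Op_G$ of $G$-$\infty$-operads. We write $\FF_G$ for finite $G$-sets and $\cS_G$ for the $\infty$-category of $G$-spaces, which contains $G$-sets as a full subcategory. Underlines indicate $G$-$\infty$-categories. All weak indexing systems have one color. A map of finite $G$-sets \emph{lies in $I$} if each fiber, with the action of its stabilizer, does.

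\section{Strict $G$-operads and their nerves}
In \S\ref{sec:strict} we reduce questions about cofibrant operads to free operads in $G$-sets, whose tensor products we describe in \S\ref{sec:free}. We then recall what we need about $\Op_G$ in \S\ref{sec:infty} and set up the nerve in \S\ref{sec:nerve}.

\subsection{Recollections on strict $G$-operads}\label{sec:strict}
Maps $O\to R\leftarrow P$ \emph{interchange} if, for all $x\in O(T)$ and $y\in P(T')$,
\[ x(y,\dots,y)=y(x,\dots,x)\in R(T\times T'). \]
We write $x\boxtimes y$ for this operation. The operad $O\otimes P$ receives the initial pairing, and $\otimes$ is associative and symmetric. The same definitions apply to operads in $G$-sets and in simplicial $G$-sets.

Let $E_0$ be the operad consisting of the identity and one constant. Then $O\mapsto O_*:=O\otimes E_0$ is left adjoint to the inclusion of strictly unital operads. Suppose $O$ and $P$ both have constants. Interchange identifies all of these constants and says that every operation preserves their common value. So $O\otimes P$ is strictly unital, and
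\begin{equation}\label{collapse}
O\otimes P\cong O\otimes P_*\cong O_*\otimes P_*.
\end{equation}

A \emph{signature} is a $G$-set $A$ with a map of $G$-sets $\coprod_{a\in A}L_a\to A$ whose fibers $L_a$ are finite. Let $F(A)$ be the free operad with a generator $a\in F(A)(L_a)$ for each $a\in A$, with its induced $G$-action. Put $F_*(A)=F(A)_*$. We call operads of these two forms \emph{free} and \emph{$*$-free}.

\begin{lemma}\label{reduction}
Every cofibrant strict $G$-operad is homotopy equivalent, through operad maps, to the realization of a simplicial $G$-operad which is levelwise free or levelwise $*$-free. The functor $\otimes$ preserves such homotopy equivalences and commutes with realization.
\end{lemma}
\begin{proof}
Work in the category in which $O$ is cofibrant. The small object argument gives a cellular simplicial operad $O_\bullet$ and an equivalence $O_\bullet\to\Sing O$. In each simplicial degree, attaching a cell freely adjoins generators, so $O_\bullet$ is levelwise free or levelwise $*$-free. All topological operads are fibrant, with path objects $O^{[0,1]}$. Hence $|O_\bullet|\to O$ is a homotopy equivalence by Whitehead's theorem.

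A homotopy $O\to (O')^{[0,1]}$ and the constant homotopy of $P$ define a pairing into $(O'\otimes P)^{[0,1]}$, so $\otimes$ preserves homotopies. Since realization preserves finite products, pairings $(|O_\bullet|,|P_\bullet|)\to R$ correspond to pairings $(O_\bullet,P_\bullet)\to\Sing R$. This gives the last claim.
\end{proof}

\subsection{Tensor products of free operads}\label{sec:free}
Let $O=F_*(A)$, $P=F_*(B)$, and $Q=O\otimes P$. Each $q\in Q(S)$ is represented by a finite rooted tree with vertices labelled in $A\sqcup B$. Every element of $S$ labels one leaf, and the remaining leaves carry the constant.

Follow the path from the root to $s\in S$, and record which input it takes at each vertex. The $A$-vertices give a word $m_s(q)$ in the alphabet $\coprod_aL_a$, and the $B$-vertices give a word $n_s(q)$ in the alphabet $\coprod_bL_b$. These words are unchanged by the interchange relation and by the relations $a(*,\dots,*)=*=b(*,\dots,*)$, so they depend only on $q$. We call $(m_s(q),n_s(q))$ the \emph{address} of $s$. Taking $B=\emptyset$, everything below also applies to $O$ itself.

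\begin{lemma}\label{address}\leavevmode
\begin{enumerate}
\item An element of $Q(S)$ is determined by its addresses. Moreover, $Q(*)=O(*)\times P(*)$ and $Q$ is $\Sigma$-free.
\item Let $q\in Q(S)$, $x\in O(T)$, and $f\colon S\to T$. There are $q_t\in Q(f^{-1}t)$ with $q=x((q_t)_t)$ if and only if $m_{f(s)}(x)$ is a prefix of $m_s(q)$ for all $s$. In this case the $q_t$ are unique. The same holds for $P$ and the words $n_s$.
\end{enumerate}
\end{lemma}
\begin{proof}
We begin with existence in (2); necessity of the condition is clear. By induction on a tree for $x$, we may assume that $x$ is a generator $a$. Now induct on a tree for $q$. If $S=\emptyset$ there is nothing to prove, since $Q(\emptyset)$ is a point. Otherwise the tree has a root vertex, because the words $m_s(q)$ are nonempty. If its label is in $A$, then it is $a$ and we are done. If its label is $b\in B$, write $q=b((q_j)_j)$. Each $q_j$ satisfies the hypothesis, so $q_j=a((q_{ij})_i)$. Interchange then gives $q=a\big((b((q_{ij})_j))_i\big)$.

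For (1), suppose $q$ and $q'$ have the same addresses, with $S\ne\emptyset$. Induct on the total length of the addresses. If it is zero, both are the identity. Otherwise a tree for $q$ has a root vertex, say $a$, and $q=a((q_i)_i)$. By the above, $q'=a((q_i')_i)$, where $q_i'$ has the same addresses as $q_i$. These have smaller total length, so $q_i=q_i'$. This also proves uniqueness in (2).

Every pair of words is the address of a unary operation, so $Q(*)=O(*)\times P(*)$. Finally, distinct inputs have distinct addresses, as one sees at the vertex where their paths part. Hence $Q$ is $\Sigma$-free.
\end{proof}

Any operad mapping to a $\Sigma$-free operad is $\Sigma$-free. So all tensor products of two free or $*$-free operads are $\Sigma$-free. By Lemma~\ref{reduction}, so are all tensor products of two cofibrant operads.

\subsection{Recollections on $G$-$\infty$-operads}\label{sec:infty}
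As in \cite{EBV,Tensor}, a $G$-$\infty$-operad is a functor $\cO\to\Span(\FF_G)$ with cocartesian (\emph{inert}) lifts of backward maps, satisfying Segal conditions. The trivial operad is $\triv=\FF_G^{\op}$. The operad $\cN_{I\infty}$ is the subcategory of spans whose forward map lies in $I$. We use the following results.

\begin{recollection}\label{facts}\leavevmode
\begin{enumerate}
\item Maps out of $\cO\obv\cP$ are functors out of $\cO\times\cP$ which cover the cartesian product of $G$-sets and send pairs of inert maps to inert maps. The product $\obv$ makes $\Op_G$ presentably symmetric monoidal with unit $\triv$, compatibly with restriction to subgroups, and $\Alg_{\cO\obv\cP}(\cC)\simeq\Alg_\cO\uAlg^\otimes_\cP(\cC)$. See \cite[Thm.~D]{EBV} and \cite[\S3.1]{Tensor}.
\item Write $\Mon(\cO)$ for $\cO$-algebras in the cartesian structure on $\underline\cS_G$. This is the $\infty$-category of finite-product-preserving functors $\cO\to\cS$. The $G$-symmetric monoidal structure on $\uMon(\cO)$ is cartesian, and its $H$-value is $\Mon(\Res^G_H\cO)$. See \cite[Thm.~B, \S1.4]{Tensor}.
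\item $\cO$ is unital if and only if $\cO\to\cO\obv\EE_0$ is an equivalence \cite[\S2.2.4]{Tensor}.
\end{enumerate}
\end{recollection}

Call $\cO$ \emph{single-sorted} if it is equipped with an essentially surjective map $\triv\to\cO$. A tensor product of single-sorted operads is single-sorted. Indeed, the universal bifunctor lands in the full suboperad on the image of $\triv\obv\triv\simeq\triv$, so the inclusion of that suboperad has a section.

\begin{observation}\label{yoneda}
Let $\cO$ be single-sorted. By (2), the forgetful functor $\Mon(\cO)\to\cS_G$ is conservative and preserves limits and filtered colimits. The free algebra on a finite $G$-set $X$ is $\Map_\cO(X,-)$. Hence a map $f$ of single-sorted operads is an equivalence if and only if, for every such $X$, the pullback along $f$ of the free algebra on $X$ is again free on $X$.
\end{observation}

\subsection{The nerve}\label{sec:nerve}
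\begin{construction}\label{nerve}
For an operad $O$ in $G$-sets, let $NO$ be the following $(2,1)$-category over $\Span(\FF_G)$. Its objects are finite $G$-sets. Its morphisms are spans $X\leftarrow Z\to Y$ with a $G$-equivariant family of labels $o_y\in O(Z_y)$, for $y\in Y$. Composition is by pullback and operadic composition. For a simplicial $G$-operad, put $NO_\bullet=\colim_{[k]\in\Delta^{\op}}NO_k$ in $\infty$-categories. For a topological one, put $NO=N\Sing O$.
\end{construction}

Mapping spaces in this colimit are the realizations of the levelwise mapping spaces. To see this, regard the $NO_k$ as Segal spaces with a fixed set of objects. A sifted colimit of these is a Segal space, and completion preserves colimits and mapping spaces.

It follows that $NO$ is a single-sorted $G$-$\infty$-operad with structure spaces $O(S)^H$. In particular, $N$ preserves and reflects equivalences. It is Bonventre's genuine operadic nerve \cite{Bon} written over spans, since the coherent nerve of a simplicial category is the colimit of its levels. Up to equivalence, the inert maps are the backward spans with identity labels, which come from $NO_0$. So the defining colimit is also a colimit in $\Op_G$. For the same reasons, $N$ preserves sequential colimits along closed inclusions.

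A pairing $(O,P)\to R$ induces a functor $NO\times NP\to NR$, which takes products of spans and labels them by $o_y\boxtimes p_{y'}$. It respects composition by interchange. We obtain a natural map $NO\obv NP\to NR$, and $\kappa$ is the case $R=O\otimes P$.

\begin{lemma}\label{strictalg}
Let $P$ be a $\Sigma$-free operad in $G$-sets. Strict $P$-algebras in $G$-sets form the full subcategory of $\Mon(NP)$ on the algebras whose underlying $G$-space is a $G$-set. The inclusion commutes with restriction, finite indexed products, and free algebras on $G$-sets.
\end{lemma}
\begin{proof}
Let $T_PX=\coprod_nP(n)\times_{\Sigma_n}X^n$. By $\Sigma$-freeness, the groupoid of labelled spans from $X$ to $Y$ is equivalent to the set $\mathrm{Hom}_G(Y,T_PX)$. So $NP$ is opposite to the category of strict free algebras on finite $G$-sets. For a $G$-set $Z$, an extension of $\mathrm{Hom}_G(-,Z)$ to $NP$ is therefore the same as an algebra structure $T_PZ\to Z$, and likewise for morphisms. Restrictions and indexed products are formed on underlying objects on both sides. Free algebras on finite $G$-sets agree by Observation~\ref{yoneda}, and the general case follows by filtered colimits.
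\end{proof}

\section{Tensor products of cofibrant $G$-operads}
We prove Theorem~\ref{A} in \S\ref{sec:comparison}. The main point is that free algebras over the $\infty$-categorical tensor product of two suitable free operads are $G$-sets. We prove Theorem~\ref{B} in \S\ref{sec:recognition} by factoring operations according to their addresses.

\subsection{Comparison of the two tensor products}\label{sec:comparison}
\begin{lemma}\label{powers}
Let $Z$ be the strict free $P$-algebra on a $G$-set, and let $T$ be a finite $H$-set. Suppose that $P=F_*(B)$, or that $P=F(B)$ and $T\ne\emptyset$. Then $Z^T$ is the free $P$-algebra on an $H$-set.
\end{lemma}
\begin{proof}
For a $P$-algebra $Y$, consider the pairs $(b,y)$ with $b\in B$ and $y\in Y^{L_b}$. In the $*$-free case, exclude those in which every entry of $y$ is the constant. Consider two conditions.
\begin{enumerate}[label=(\roman*)]
\item The map $(b,y)\mapsto b(y)$ on these pairs is injective, and in the $*$-free case it misses the constant.
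\item There is a function $\ell\colon Y\to\mathbb N$ with $\ell(b(y))>\ell(y_i)$ for all these pairs and all $i\in L_b$.
\end{enumerate}
A free algebra consists of terms in its generators, with no subterm $b(*,\dots,*)$ in the $*$-free case. It satisfies (i) and (ii), with $\ell$ the number of operation symbols. Conversely, suppose $Y$ satisfies (i) and (ii). Let $X$ be the complement of the image in (i), with the constant removed in the $*$-free case. By induction on $\ell$, each element of $Y$ is uniquely such a term in $X$. So $Y$ is free on $X$.

Now take $Y=Z^T$, and suppose $b(y)=b'(y')$ for two pairs as above. By hypothesis, there is a coordinate $t$ at which $(b,y(t))$ is not excluded. Condition (i) for $Z$ at $t$ gives $b=b'$, and in the $*$-free case it shows that $b(y)$ is not the constant. The map $b\colon Z^{L_b}\to Z$ is injective, so $y=y'$. The function $\sum_t\ell$ verifies (ii). Finally, the set $X$ is $H$-stable by construction.
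\end{proof}

\begin{construction}
Given a signature $A$, let $\cF(A)\in\Op_G$ corepresent the following functor: it sends $\cC$ to the space of objects $X\in\cC_G$ together with an $L_a$-ary operation on $\Res^G_{G_a}X$, for one $a$ in each orbit of $A$. This functor is accessible and preserves limits, so $\cF(A)$ exists. It is single-sorted, by the argument used above for tensor products. The generators of $F(A)$ define a map $\cF(A)\to NF(A)$.
\end{construction}

\begin{proposition}\label{key}
Let $P$ be free or $*$-free, let $A$ be a signature, and put $Q=F(A)\otimes P$. Suppose that $Z^{L_a}$ is free on a $G_a$-set whenever $a\in A$ and $Z$ is a free $P$-algebra on a $G$-set. Then the composite
\[ f\colon\cF(A)\obv NP\longrightarrow NF(A)\obv NP\xrightarrow{\ \kappa\ }NQ \]
is an equivalence.
\end{proposition}
\begin{proof}
Apply the universal property of $\cF(A)$ to the cartesian structure on $\uMon(NP)$ and to its cotensors with the categories $[n]$. By Recollection~\ref{facts}, this identifies $\Mon(\cF(A)\obv NP)$ with the $\infty$-category of objects $Z\in\Mon(NP)$ equipped with a map $\Phi Z\to Z$, where
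\[ \Phi Z=\coprod_{[a]\in A/G}\Ind_{G_a}^G\big(Z^{L_a}\big). \]
Here the coproducts and the left adjoints $\Ind$ to restriction are formed in $\uMon(NP)$.

The functor $\Phi$ preserves filtered colimits, so Ad\'amek's construction of initial algebras applies; see \cite[\S4.1]{GHK} for $\infty$-categories. It says that the free $\cF(A)\obv NP$-algebra on a finite $G$-set $X$ has underlying $NP$-algebra
\[ \colim_n Z_n,\qquad Z_0=T_P\emptyset,\qquad Z_{n+1}=T_PX\sqcup\Phi Z_n. \]
Coproducts and inductions commute with the free algebra functors, since their right adjoints commute with the forgetful functors. In $\underline\cS_G$ they take sets to sets. By Lemma~\ref{strictalg} and the hypothesis, it follows inductively that each $Z_n$ is free on a $G$-set. Hence the underlying $G$-space of $\colim Z_n$ is a $G$-set.

Let $\mathcal D\subset\Mon(\cF(A)\obv NP)$ be the full subcategory of algebras whose underlying $G$-space is a $G$-set. By Lemma~\ref{strictalg}, it is the category of strict $P$-algebras $Z$ with an equivariant family of $P$-algebra maps $Z^{L_a}\to Z$. These are exactly the strict $Q$-algebras. The functor $f^*$ sends a strict $Q$-algebra to the corresponding object of $\mathcal D$, as we see by restricting $f$ to its two factors. So $f^*T_QX$ is free on $X$ within $\mathcal D$.

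We have shown that the free $\cF(A)\obv NP$-algebra on $X$ lies in $\mathcal D$, so it is $f^*T_QX$. Since $Q$ is $\Sigma$-free, $T_QX$ is also the free $NQ$-algebra on $X$. Observation~\ref{yoneda} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
For $P=F(\emptyset)$ every algebra is free, so Proposition~\ref{key} gives $\cF(A)\simeq NF(A)$. Together with Lemma~\ref{powers}, the proposition now shows that $\kappa$ is an equivalence for the pairs
\[ (F(A),F_*(B)),\qquad\text{and}\qquad (F(A),F(B))\ \text{ if $F(A)$ has no constants}. \]
In particular, $NF(A)\obv\EE_0\simeq NF_*(A)$. As $NF_*(B)$ is unital, the map $NF(A)\to NF_*(A)$ becomes an equivalence after tensoring with it. Also $F(A)\otimes F_*(B)\cong F_*(A)\otimes F_*(B)$. So $\kappa$ is an equivalence for $(F_*(A),F_*(B))$ too.

By Lemma~\ref{reduction}, we may assume that each of $O$ and $P$ is simplicial, and levelwise free or levelwise $*$-free. Since $\Delta^{\op}$ is sifted and $\obv$ preserves colimits in each variable, $\kappa$ is the colimit of the maps $NO_k\obv NP_k\to N(O_k\otimes P_k)$. It is therefore an equivalence if one factor has no constants or is levelwise $*$-free. If both factors have constants, \eqref{collapse} gives
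\[ N(O\otimes P)\simeq N(O\otimes P_*)\simeq NO\obv NP_*\simeq NO\obv NP\obv\EE_0 \]
under $NO\obv NP$. If moreover one factor is unital, Recollection~\ref{facts}(3) removes $\EE_0$.
\end{proof}

\begin{example}\label{constants}
Let $G$ be trivial and let $O$ be free on two constants. Then $O\otimes O=E_0$. On the other hand, an $NO\obv NO$-algebra is a bipointed space with two maps from the terminal bipointed space. This is a space under $S^1$. So $NO\obv NO$ has a circle of constants, and $\kappa$ is not an equivalence.
\end{example}

\subsection{A recognition principle for tensor products}\label{sec:recognition}
We identify a partition $\pi$ of a finite set $S$ with its set of blocks, and write $[s]$ for the block containing $s$. Write $\pi\le\pi'$ if $\pi$ refines $\pi'$, and $\top$ for the partition with one block. For $\pi\le\pi'$ put
\[ O(\pi,\pi')=\prod_{U'\in\pi'}O(\{U\in\pi: U\subset U'\}), \]
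and let $O(\pi,\pi')$ be empty otherwise. Thus $O(\pi,\top)=O(\pi)$.

\begin{construction}\label{dec}
Let $(O,P)\to R$ be a pairing of strictly unital operads, and let $|S|\ge2$. Let $\Pi$ be the topological category whose objects are pairs of partitions of $S$, with
\[ \Pi\big((\pi,\rho),(\pi',\rho')\big)=O(\pi,\pi')\times P(\rho,\rho'). \]
Let $\Pi^\circ$ be the full subcategory omitting $(\top,\top)$. A left $R$-module $X$ with $X(\emptyset)=*$, such as $R$ itself, defines a functor on $\Pi$ by
\[ X[\pi,\rho]=\prod_{(U,U')\in\pi\times\rho}X(U\cap U'), \]
on which morphisms act through the operations $x\boxtimes y$. The two-sided bar construction
\[ B_\bullet=B_\bullet\big(\Pi(-,(\top,\top)),\ \Pi^\circ,\ X[-]\big) \]
is augmented over $X[\top,\top]=X(S)$. If $S$ is an $H$-set, then $H$ acts on all of this, and we define
\[ \Dec_X^H(S):=\hocolim_{\Delta^{\op}}B_\bullet^H\longrightarrow X(S)^H. \]
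\end{construction}

\begin{observation}\label{invariance}
The space $B_k^H$ is a disjoint union, over chains of pairs of $H$-invariant partitions, of finite products of structure spaces of $O$, $P$, and $X$. Since $(\top,\top)$ is omitted, those of $X$ have arity less than $|S|$. So $\Dec^H_X(S)$ is invariant under compatible maps which are equivalences on $O$, on $P$, and on $X$ in arities less than $|S|$.
\end{observation}

\begin{proposition}\label{freedec}
If $O$ and $P$ are levelwise $*$-free and $Q=O\otimes P$, then the pairing $(O,P)\to Q$ satisfies condition (c) of Theorem~\ref{B}.
\end{proposition}
\begin{proof}
Realization commutes with fixed points, finite products, and homotopy colimits. So we may assume $O=F_*(A)$ and $P=F_*(B)$. The unary condition is in Lemma~\ref{address}. Fix $q\in Q(S)^H$ with $|S|\ge2$. We must show that the part of the simplicial set $B_\bullet^H$ over $q$ is contractible.

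An \emph{$O$-cut} of $q$ is a partition $\pi$ together with $x\in O(\pi)$ such that $m_{[s]}(x)$ is a prefix of $m_s(q)$ for all $s$. Put $(\pi,x)\le(\pi',x')$ if $m_{[s]}(x')$ is a prefix of $m_{[s]}(x)$ for all $s$. This forces $\pi\le\pi'$, because the addresses of distinct inputs of $x'$ cannot be prefixes of one word. By Lemma~\ref{address}, the relation holds exactly when $x$ is the composite of $x'$ with an element of $O(\pi,\pi')$, and that element is unique.

Let $K_O$ be the poset of $H$-fixed $O$-cuts. Its greatest element is $(\top,\mathrm{id})$. Let $K_O^\circ$ be the downward closed subset where $\pi\ne\top$. Define $K_P$ and $K_P^\circ$ similarly. By Lemma~\ref{address}(2), applied to $O$ and then to $P$, factorizations $q=(x\boxtimes y)((q_{U,U'}))$ correspond bijectively to pairs of cuts. So the part of $B_\bullet^H$ over $q$ is the nerve of
\begin{equation}\label{union}
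(K_O^\circ\times K_P)\cup(K_O\times K_P^\circ).
\end{equation}

Suppose that $q$ has an $O$-cut $(\pi,x)$ with $\pi\ne\top$, not necessarily fixed. In a tree for $x$, let $a$ label the first vertex at which the paths to the inputs do not all agree. Then $m_{[s]}(x)$ begins with $wi_s$, where $w$ is a word independent of $s$ and $s\mapsto i_s\in L_a$ is nonconstant. Thus $w$ is the longest common prefix of the words $m_s(q)$, and $w$, $a$, and the $i_s$ depend only on $q$. Compose the unary operation $w$ with $a$, and fill the unused inputs of $a$ with the constant. This gives a cut with addresses $wi_s$, whose blocks are the fibers of $s\mapsto i_s$. It is the greatest of all $O$-cuts with $\pi\ne\top$, so it is $H$-fixed.

Hence each of $K_O^\circ$ and $K_P^\circ$ is empty or has a greatest element. They are not both empty, since the first vertex at which the paths part in a tree for $q$ yields a nontrivial cut of one kind or the other. The nerve of \eqref{union} is the union of the nerves of its two downward closed pieces. If just one piece is nonempty, it has a greatest element. Otherwise both pieces and their intersection $K_O^\circ\times K_P^\circ$ have greatest elements. In either case the union is contractible.
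\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Cofibrant replacements of $O$ and $P$ are unital, so Theorem~\ref{A} gives (a)$\iff$(b) for any choice of them. Choose them levelwise $*$-free, put $Q=O'\otimes P'$, and consider the square
\[
\begin{array}{ccc}
\Dec^H_Q(S)&\longrightarrow&Q(S)^H\\
\downarrow&&\downarrow\\
\Dec^H_R(S)&\longrightarrow&R(S)^H.
\end{array}
\]
The top map is an equivalence by Proposition~\ref{freedec}. By Observation~\ref{invariance}, the left map is an equivalence if $Q\to R$ is one in arities less than $|S|$. In arity one, $Q(*)=O'(*)\times P'(*)$. So (b) implies (c), and (c) implies (b) by induction on $|S|$.
\end{proof}

\begin{example}
Suppose the unary structure spaces of $O$ and $P$ are contractible. Let $|S|=2$, or let $S=H/K$ with $K$ a maximal subgroup. Then $S$ has just two invariant partitions, and the bar construction is the homotopy pushout of the two projections from $O(S)^H\times P(S)^H$. So the $S$-ary structure space of $NO\obv NP$ is the join $O(S)^H*P(S)^H$. In these arities, this refines the connectivity bounds of \cite{SY,EHA} to a homotopy type.
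\end{example}

\section{Corollaries in higher algebra}
We now evaluate the bar construction in two cases: weak $\cN_\infty$-operads in \S\ref{sec:BH}, and little disks in \S\ref{sec:dunn}.

\subsection{Blumberg and Hill's conjecture}\label{sec:BH}
\begin{proof}[Proof of Theorem~\ref{C}]
We saw in \S\ref{sec:free} that $Q=O\otimes P$ is $\Sigma$-free. By Theorem~\ref{A} and Recollection~\ref{facts}(3), the maps $O\to O_*$ and $P\to P_*$ are equivalences. By \eqref{collapse} and Lemma~\ref{reduction}, we may therefore assume that $O$ and $P$ are levelwise $*$-free. For a strictly unital operad, invariant subsets of restrictions of admissible sets are admissible, since we can fill inputs with the constant.

The admissible sets of $Q$ form a weak indexing system containing $I$ and $J$, hence containing $I\vee J$. It remains to show that if $Q(S)^H$ is nonempty, then it is contractible and $S\in I\vee J$. We induct on $|S|$, for all $H$ at once. The cases $|S|\le1$ follow from $Q(\emptyset)=*$ and $Q(*)=O(*)\times P(*)$.

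Let $|S|\ge2$, so that $Q(S)^H\simeq\Dec^H_Q(S)$. Let $\Lambda_I$ be the poset of $H$-invariant partitions of $S$ whose $H$-set of blocks lies in $I$, and define $\Lambda_J$ similarly. For a chain $\pi_0\le\dots\le\pi_k$ of invariant partitions, the space
\[ O(\pi_k)^H\times\prod_{i=1}^kO(\pi_{i-1},\pi_i)^H \]
is contractible if all $\pi_i$ lie in $\Lambda_I$, and is empty otherwise. The same holds for $P$. For invariant $(\pi,\rho)\ne(\top,\top)$, the space $Q[\pi,\rho]^H$ is nonempty because $S$ is admissible for $Q$, so it is contractible by induction. Hence $Q(S)^H$ is equivalent to the nerve of
\[ \Lambda=(\Lambda_I\times\Lambda_J)\smallsetminus\{(\top,\top)\}. \]
In particular, $\Lambda$ is nonempty.

If $\pi,\pi'\in\Lambda_I$, then the blocks of their common refinement form an invariant subset of the admissible set $\pi\times\pi'$. So $\Lambda_I$ is closed under common refinement and has a least element. The same is true of $\Lambda_J$. Thus the nonempty poset $\Lambda$ has a least element, and $Q(S)^H$ is contractible.

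Finally, choose $(\pi,\rho)\in\Lambda$. By induction, $S\to\pi\times\rho$ lies in $I\vee J$. So does $\pi\times\rho\to\pi\to*$, and therefore $S\in I\vee J$.
\end{proof}

\subsection{Equivariant Dunn additivity}\label{sec:dunn}
Let $V$ and $W$ be nonzero and finite-dimensional, with open unit disks $DV$ and $DW$. Recall that $D_V(S)$ consists of the $S$-tuples of maps $DV\to DV$ of the form $v\mapsto\lambda v+c$, with $\lambda>0$, whose images are disjoint. Let $R(S)$ consist of the $S$-tuples of self-maps $f\times g$ of $DV\times DW$ with disjoint images, where $f\in D_V(*)$ and $g\in D_W(*)$. The maps $f\mapsto f\times\mathrm{id}$ and $g\mapsto\mathrm{id}\times g$ form a pairing $(D_V,D_W)\to R$.

Let $C(S)$ be the space of injections $S\to DV\times DW$. This is a left $R$-module, and taking centers is a module map $R\to C$.

\begin{lemma}\label{centers}
The map $R\to C$ is an equivalence on structure spaces, and $R$ is equivalent to $D_{V\oplus W}$ as a strict $G$-operad.
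\end{lemma}
\begin{proof}
Choose a continuous invariant function $\epsilon>0$ on $C(S)$, so small that using the scale factor $\epsilon(c)$ at every point of $c$ gives an element of $R(S)$. This is a section of the center map. It is an equivariant homotopy inverse: first shrink each scale factor $\lambda$ to $\min(\lambda,\epsilon)$, and then enlarge it to $\epsilon$.

Let $R'\subset R$ be the suboperad in which the two scale factors of each $f\times g$ agree. Let $R''=R'\cap D_{V\oplus W}$, where both are regarded as consisting of tuples of affine maps of $V\oplus W$. The same argument compares each of these operads with configurations in $DV\times DW$ or in $D(V\oplus W)$. These two configuration spaces are equivalent by scaling. So the inclusions $R\leftarrow R''\to D_{V\oplus W}$ are equivalences.
\end{proof}

We will use Lurie's Seifert-van Kampen theorem \cite[Thm.~A.3.1]{HA}. It says that if $t\mapsto U_t$ is a functor from a poset to the open subsets of a space $Y$, and $\{t:y\in U_t\}$ is contractible for every $y\in Y$, then $\hocolim_tU_t\to Y$ is a weak equivalence.

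\begin{proposition}\label{disks}
For every finite $H$-set $S$ with $|S|\ge2$, the map $\Dec^H_C(S)\to C(S)^H$ is a weak equivalence.
\end{proposition}
\begin{proof}
Let $M$ be the space of tuples $p=(\pi,\rho,x,y)$, where $(\pi,\rho)\ne(\top,\top)$ is a pair of invariant partitions, $x\in D_V(\pi)^H$, and $y\in D_W(\rho)^H$. Each $s\in S$ determines an open box $p_s=x_{[s]}(DV)\times y_{[s]}(DW)$. Write $p\le p'$ if $p_s\subset p_s'$ for all $s$, and $p\ll p'$ if $\overline{p_s}\subset p'_s$ for all $s$. Let $C_p\subset C(S)^H$ be the open set of configurations with $c_s\in p_s$ for all $s$.

A little disk is determined by its image. So $p\le p'$ exactly when $p$ is the composite of $p'$ with a morphism of $\Pi^\circ$. That morphism is then unique, $H$-fixed, and continuous in $(p,p')$. Hence
\[ B_k^H\cong\{(c,\ p_0\le\dots\le p_k): c\in C_{p_0}\}, \]
with augmentation given by $c$.

Let $M^\delta$ be the \emph{discrete} poset of those $p\in M$ whose disks can all be slightly enlarged about their centers within $M$. Let $\mathcal T$ be the poset of pairs $p\le p'$ in $M^\delta$, with $(p,p')\le(r,r')$ when $p\le r\le r'\le p'$. For $p'\in M^\delta$, let $Y_\bullet(p')$ be the nerve of the topological poset $\{r\in M:p'\ll r\}$. Then
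\[ U_k(p,p')=C_p\times Y_k(p') \]
is an open subset of $B_k^H$. These subsets are functorial in $\mathcal T$ and simplicial in $k$.

Fix a point $(c,p_0\le\dots\le p_k)$. The pairs $(p,p')$ whose open set contains it form the twisted arrow poset of
\[ M'=\{p\in M^\delta: c\in C_p,\ p\ll p_0\}, \]
which has the same homotopy type as $M'$. Partition $S$ by the $V$-coordinates of the points $c_s$, and also by their $W$-coordinates. These partitions are invariant, and they are not both $\top$ because $c$ is injective. For small $\epsilon$, the disks of radius $\epsilon$ about these coordinates give an element of $M'$. As $\epsilon\to0$, it eventually lies below any given element of $M'$. So $M'$ is cofiltered, hence contractible, and
\[ \hocolim_{\mathcal T}U_k\simeq B_k^H. \]
The same argument without $p_0$ gives $\hocolim_{(p,p')\in\mathcal T}C_p\simeq C(S)^H$.

Next, $\hocolim_{\Delta^{\op}}Y_\bullet(p')$ is contractible. Indeed, for each $j$, the simplicial set $\Sing_jY_\bullet(p')$ is the nerve of the poset of continuous maps $\Delta^j\to\{r:p'\ll r\}$. By compactness, any finite set of such maps is bounded below by the constant map at a small enlargement of $p'$. So this poset is cofiltered.

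Interchanging homotopy colimits, we obtain equivalences over $C(S)^H$
\[ \Dec^H_C(S)\simeq\hocolim_{(p,p')\in\mathcal T}\Big(C_p\times\hocolim_{\Delta^{\op}}Y_\bullet(p')\Big)\simeq\hocolim_{(p,p')\in\mathcal T}C_p\simeq C(S)^H.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
First let $V,W$ be nonzero and finite-dimensional. We have $R(*)=D_V(*)\times D_W(*)$. Proposition~\ref{disks}, Lemma~\ref{centers}, and Observation~\ref{invariance} give the rest of condition (c) of Theorem~\ref{B}. Hence $\EE_V\obv\EE_W\simeq NR\simeq\EE_{V\oplus W}$.

The pairing and the zigzag of Lemma~\ref{centers} are natural for isometric inclusions of nonzero representations. The countable-dimensional case follows by taking sequential colimits. If $V=0$, then $D_V=E_0$, and Recollection~\ref{facts}(3) applies with $R=D_W$; the case $W=0$ is symmetric. In all cases, the strict statement is condition (b) of Theorem~\ref{B}.
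\end{proof}

\begin{example}
Real topological Hochschild homology is a $C_2$-symmetric monoidal functor from $\EE_\sigma$-ring spectra to $C_2$-spectra \cite[\S3.5]{Tensor}. By Theorem~\ref{D}, it takes $\EE_{V\oplus\sigma}$-rings to $\EE_V$-rings for every representation $V$.
\end{example}

\section{The join formula without almost-unitality}
We finish with Theorem~\ref{E}. Of the preceding material, it uses only \S\ref{sec:infty}.

The fibers of a diagonal $T\to T\times_ST$ are points, except over pairs $t\ne t'$, where they are empty. The stabilizer of such a pair fixes two points in a fiber of $T\to S$. So $I$ is closed under diagonals, in the sense of the introduction, exactly when the diagonal of every map in $I$ lies in $I$. In the language of \cite{CLL}, this says that $I$ is \emph{inductible}.

For such $I$, Cnossen, Lenz, and Linskens construct a $G$-$\infty$-category $\uCMon_I(\cC)$ for every $\cC$ with $I$-indexed products. They prove that $\uCMon_I(\cC)\to\cC$ is terminal among $I$-product-preserving $G$-functors from $I$-semiadditive $G$-$\infty$-categories \cite[Thm.~B]{CLL}. They also identify $\uCMon_I(\underline\cS_G)$, over $\underline\cS_G$, with product-preserving functors on spans whose forward map lies in $I$ \cite[Thm.~C]{CLL}.

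\begin{lemma}\label{semiadd}
Let $I$ be closed under diagonals and let $\cO$ be single-sorted. Then $\uMon(\cN_{I\infty}\obv\cO)$ is $I$-semiadditive. If $\uMon(\cO)$ is $I$-semiadditive, then $\cO\to\cN_{I\infty}\obv\cO$ is an equivalence.
\end{lemma}
\begin{proof}
Let $\cC$ have all finite indexed products, and give it the cartesian structure. We claim that $\uAlg_{\cN_{I\infty}}(\cC)\simeq\uCMon_I(\cC)$ over $\cC$. For $\cC=\underline\cS_G$, this is Recollection~\ref{facts}(2) together with \cite[Thm.~C]{CLL}.

In general, both sides consist of $G$-functors into $\cC$ which send specified cones to indexed products. On the right this is the definition. On the left it is \cite[Thm.~B]{Tensor}, applied to $\cN_{I\infty}$ as an operad for the complete indexing system. The Yoneda embedding $\cC\to\underline\Fun_G(\cC^{\mathrm{vop}},\underline\cS_G)$ is fully faithful and preserves indexed products. So each side is obtained from its value at $\underline\cS_G$ by applying $\underline\Fun_G(\cC^{\mathrm{vop}},-)$ and pulling back along this embedding. This proves the claim.

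Now take $\cC=\uMon(\cO)$, and apply \cite[Thm.~B]{CLL} and Observation~\ref{yoneda}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{E}]
The maps in $I\vee J$ are the composites of maps in $I$ and in $J$. The diagonal of $gf$ is the diagonal of $f$ followed by a pullback of the diagonal of $g$. So $I\vee J$ is closed under diagonals.

By Lemma~\ref{semiadd}, $\uMon(\cN_{I\infty}\obv\cN_{J\infty})$ is $I$-semiadditive and $J$-semiadditive. Ambidextrous maps are closed under composition \cite[\S4.2]{HL}, so it is $I\vee J$-semiadditive. Likewise, $\uMon(\cN_{I\vee J\infty})$ is $I\vee J$-semiadditive, hence $I$- and $J$-semiadditive. The lemma now gives equivalences
\[ \cN_{I\infty}\obv\cN_{J\infty}\xrightarrow{\ \sim\ }\cN_{I\infty}\obv\cN_{J\infty}\obv\cN_{I\vee J\infty}\xleftarrow{\ \sim\ }\cN_{I\vee J\infty}. \]

For the converse we adapt Pstr\k{a}gowski's example, recorded in \cite[\S2.3]{Tensor}. Suppose $I$ is not closed under diagonals. Choose $H$ minimal such that $I$ contains an $H$-set $S$ with $|S^H|\ge2$ but does not contain the empty $H$-set. By minimality, $I$ contains the empty $K$-set for every $K\subsetneq H$. It follows that every $H$-set $T\in I$ has a fixed point, since otherwise $\emptyset\to T\to*$ would lie in $I$.

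Let $X$ be the $H$-coefficient system with $X^H=\mathbb Z$ and $X^K=*$ for $K\subsetneq H$. Any commutative semigroup structure on $\mathbb Z$ makes $X$ a $\Res^G_H\cN_{I\infty}$-algebra, whose $T$-ary operation is the product $\mathbb Z^{T^H}\to\mathbb Z$. The usual multiplication and the zero multiplication interchange. In a $1$-category, two interchanging structures define an algebra over the tensor product \cite[\S1.2.4]{Tensor}. The two resulting $S$-ary operations differ. So the $S$-ary structure space of $\cN_{I\infty}\obv\cN_{I\infty}$ is disconnected.
\end{proof}

\begin{example}\label{counter}
Let $G=C_2$. Let $I$ consist of all finite sets for the trivial subgroup, together with the $C_2$-sets with exactly one fixed point. This weak indexing system is closed under diagonals, so $\cN_{I\infty}\obv\cN_{I\infty}\simeq\cN_{I\infty}$. However, it contains $*\sqcup C_2/e$ and not the empty $C_2$-set, so it is not almost essentially unital in the sense of \cite{Tensor}.

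Thus the ``only if'' direction of \cite[Cor.~D]{Tensor} fails. Its proof sets operations to zero at subgroups without a unit. This is not possible for the operation indexed by $*\sqcup C_2/e$, because filling the free orbit with the unit must give the identity. None of the results of \cite{Tensor} used above depend on that direction.
\end{example}

\end{document}
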